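\documentclass[reqno,12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\te}{\theta}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\lr}[1]{\langle #1 \rangle}
\newcommand{\matrice}[1]{\begin{bmatrix} #1 \end{bmatrix}}

\title{An explicit corrector for edge states along curved interfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Bal, Becker, Drouot, Fermanian Kammerer, Lu and Watson on Dirac wavepackets that travel along a curved interface. The hypotheses and the error bound are unchanged. A closed formula for the corrector replaces the spectral analysis of the transport operator. What remains is the chain rule, Taylor's formula and Duhamel's formula.
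\end{abstract}

\maketitle

\section{Introduction}

When two insulators in different topological phases are glued together, their common boundary carries waves in a single direction. A standard model for this effect is the Dirac operator
\begin{equation}\label{eq:H}
H = \matrice{\kappa(x) & \eps D_{x_1} - i\eps D_{x_2} \\ \eps D_{x_1} + i\eps D_{x_2} & -\kappa(x)}
\end{equation}
on $L^2(\R^2,\C^2)$, where $D=-i\p$ and $\eps\in(0,1]$. The sign of the real function $\kappa\in C_b^\infty(\R^2)$ labels the two phases. We assume that $\kappa$ vanishes transversally on the interface $\Gamma=\kappa^{-1}(0)$:
\begin{equation}\label{eq:trans}
\inf_{y\in\Gamma}|\nabla\kappa(y)|>0.
\end{equation}

Bal, Becker, Drouot, Fermanian Kammerer, Lu and Watson \cite{BB+} proved that suitably prepared wavepackets follow $\Gamma$ at unit speed for times $t\ll\eps^{-1/2}$. The purpose of this note is to give a short, self-contained proof of their theorem.

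\subsection{Main result}
Fix $y_0\in\Gamma$ and let $y_t$ solve $\dot y_t=\nabla\kappa(y_t)^\perp/|\nabla\kappa(y_t)|$. This is the flow of a unit vector field tangent to the closed set $\Gamma$, so $y_t$ exists and lies in $\Gamma$ for all $t\in\R$. Set $r_t=|\nabla\kappa(y_t)|$, and choose a smooth angle $\te_t$ such that
\begin{equation}\label{eq:frame}
\nabla\kappa(y_t)=r_t\nu_t,\qquad \dot y_t=-\tau_t,\qquad
\tau_t=\matrice{\cos\te_t\\ \sin\te_t},\qquad \nu_t=\matrice{-\sin\te_t\\ \cos\te_t}.
\end{equation}
We measure position along and across the interface by the coordinates
\begin{equation}\label{eq:z}
z_1=\frac{\tau_t\cdot(x-y_t)}{\sqrt\eps},\qquad z_2=\frac{\nu_t\cdot(x-y_t)}{\sqrt\eps}.
\end{equation}
Each profile $f\in\SSS(\R)$ then defines a wavepacket
\begin{equation}\label{eq:Phi}
\Phi_t(x)=\frac{r_t^{1/4}}{\sqrt\eps}\,f(z_1)\,e^{-r_tz_2^2/2}\matrice{e^{-i\te_t/2}\\ -e^{i\te_t/2}}.
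\end{equation}

\begin{theo}[{\cite[Theorem 2]{BB+}}]\label{thm:main}
Assume that $\kappa\in C_b^\infty(\R^2)$ satisfies \eqref{eq:trans}, and let $f\in\SSS(\R)$. There is a constant $C$ such that, for all $\eps\in(0,1]$ and $t\geq0$, the solution of $(\eps D_t+H)\psi_t=0$ with $\psi_0=\Phi_0$ obeys
\[
\|\psi_t-\Phi_t\|_{L^2}\leq C\eps^{1/2}\lr{t}.
\]
\end{theo}

The case $r_t\equiv1$, $f(s)=e^{-s^2/2}$ is \cite[Theorem 1]{BB+}.

\subsection{Connection with earlier work}
The proof in \cite{BB+} adds a corrector of size $\eps^{1/2}$ to $\Phi_t$ and concludes with Duhamel's formula. We keep this scheme. The effort in \cite{BB+} goes into showing that a corrector exists and is bounded uniformly in time. There, the authors:
\begin{itemize}
\item determine the kernel of the leading transport operator (Lemma 3.2);
\item invert this operator on the Schwartz functions orthogonal to the kernel, through a Fourier--Hermite transform and the closed graph theorem (Lemma 3.3);
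\item check that the source term is orthogonal to the kernel (Lemma 3.4);
\item control the time dependence of the inverse in Schwartz seminorms (\S3.6).
\end{itemize}
The present proof needs none of these steps. Once the Gaussian is factored out, the corrector is a pair of polynomials in $z_2$, and it solves a triangular system. One component can be read off from the identities
\begin{equation}\label{eq:two}
(2r_tz_2-\p_{z_2})\,1=2r_tz_2,\qquad (2r_tz_2-\p_{z_2})\,z_2=2r_tz_2^2-1.
\end{equation}
The other is an antiderivative in $z_2$. The uniform bounds are then visible in the formulas.

Several ingredients are borrowed. The rotations of space and spin in \S\ref{sec:frame}, and the triangular form of the leading operator, come from \cite{BB+}. Frantz and Vacelet \cite{FV} write the whole transport hierarchy in a similar moving frame. Amplitudes of the form polynomial times Gaussian are classical in the work of Hagedorn \cite{H}. The closest precedent for our formula is \cite[Lemma 4.1]{BB+}, which computes the corrector when $f$ is the standard Gaussian and $|\nabla\kappa|=1$, $\nabla^2\kappa\,\nabla\kappa=0$ on $\Gamma$. Our contribution is the observation that a direct computation works for every $f$ and $\kappa$, and that it can replace the existence theory altogether.

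Later constructions treat more general problems, and they also rely on inverting the leading operator off its kernel. This is the case for magnetic fields \cite{BBD}, for the dispersive modes built in tubular coordinates in \cite{B}, and for nearby or singular interfaces \cite{FV}. General initial data are studied with Fourier integral operators in \cite{D} and with two-scale semiclassical measures in \cite{V}. Hu, Xie and Zhu \cite{HXZ} verify explicit approximate solutions by substitution in a different regime, where the wall has a fixed transverse profile and the interface is a large circle or a perturbed line.

\subsection{Organization of the paper}
\begin{itemize}
\item In \S\ref{sec:frame} we write the Dirac equation in the coordinates \eqref{eq:z}.
\item In \S\ref{sec:proof} we give the corrector and prove Theorem \ref{thm:main}.
\item In \S\ref{sec:higher}, which is not needed for Theorem \ref{thm:main}, we recover the expansion to all orders of \cite{BB+} by the same method.
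\end{itemize}

\subsection*{Notations}
\begin{itemize}
\item We set $\delta=\sqrt\eps$ and $\lr{z}=(1+|z|^2)^{1/2}$, and we often drop the subscript $t$.
\item $C_b^\infty$ consists of the smooth functions whose derivatives of all orders $\geq0$ are bounded. $\SSS$ is the Schwartz class. Constants $C$ never depend on $\eps$ or $t$.
\item We write $\p_j=\p_{z_j}$ and $D_j=-i\p_j$. On functions of $(t,z)$, $D_t$ is taken at fixed $z$.
\item For $w\in\R^2$, we set $w^\perp=(-w_2,w_1)$ and $\sigma\cdot w=w_1\sigma_1+w_2\sigma_2$, where $\sigma_1,\sigma_2,\sigma_3$ are the Pauli matrices. Thus $H=\eps\,\sigma\cdot D_x+\kappa\sigma_3$.
\end{itemize}

\section{The Dirac equation in the moving frame}\label{sec:frame}

For two scalar amplitudes $\alpha(t,z)$ and $\beta(t,z)$, we define a function of $(t,x)$ by
\[
W[\alpha,\beta]=\frac{g}{\delta}\,(\alpha e_-+\beta e_+),\qquad
g=r^{1/4}e^{-rz_2^2/2},\qquad e_\pm=\matrice{e^{-i\te/2}\\ \pm e^{i\te/2}},
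\]
with $z$ given by \eqref{eq:z}. In this notation $\Phi=W[f,0]$, where $f=f(z_1)$. The vectors $e_\pm$ are orthogonal and $dx=\delta^2dz$, so at each time
\begin{equation}\label{eq:norm}
\big\|W[\alpha,\beta]\big\|_{L^2_x}^2=2\|g\alpha\|_{L^2_z}^2+2\|g\beta\|_{L^2_z}^2.
\end{equation}
The action of $\eps D_t+H$ on amplitudes involves two operators and one function:
\begin{align}
Q&=2rz_2-\p_2,\nonumber\\
X&=D_t+\dot\te\,(z_2D_1-z_1D_2)-ir\dot\te\,z_1z_2+\frac{i\dot r}{4r}\,(2rz_2^2-1),\label{eq:X}\\
m&=\frac{\kappa\big(y+\delta(z_1\tau+z_2\nu)\big)-\delta rz_2}{\delta^2}-\frac{\dot\te}{2}.\label{eq:m}
\end{align}

\begin{lemm}\label{lem:frame}
For all smooth $\alpha$ and $\beta$,
\[
(\eps D_t+H)\,W[\alpha,\beta]
=\delta\,W\big[\,Q\beta+\delta(X\alpha+m\beta),\ \ \p_2\alpha+2D_1\beta+\delta(X\beta+m\alpha)\,\big].
\]
\end{lemm}

\begin{proof}
\textbf{1.} We have $\dot y=-\tau$, $\dot\tau=\dot\te\nu$ and $\dot\nu=-\dot\te\tau$. At fixed $x$, this gives $\p_tz_1=\delta^{-1}+\dot\te z_2$ and $\p_tz_2=-\dot\te z_1$. By the chain rule, on a scalar function $u(t,z)$ the operators $\eps D_t$ and $\eps D_x$ of the original variables become
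\[
\delta D_1+\delta^2Y\quad\text{and}\quad\delta(\tau D_1+\nu D_2),\qquad\text{where }\ Y=D_t+\dot\te\,(z_2D_1-z_1D_2).
\]

\textbf{2.} From $\sigma\cdot\tau=\left[\begin{smallmatrix}0&e^{-i\te}\\ e^{i\te}&0\end{smallmatrix}\right]$ and $\sigma\cdot\nu=\left[\begin{smallmatrix}0&-ie^{-i\te}\\ ie^{i\te}&0\end{smallmatrix}\right]$, we get
\[
(\sigma\cdot\tau)e_\pm=\pm e_\pm,\qquad(\sigma\cdot\nu)e_\pm=\mp ie_\mp,\qquad
\sigma_3e_\pm=e_\mp,\qquad D_te_\pm=-\frac{\dot\te}{2}\,e_\mp.
\]
By \eqref{eq:m}, $\kappa(x)-\delta^2\dot\te/2=\delta rz_2+\delta^2m$. Together with Step 1, this yields
\begin{equation}\label{eq:pm}
(\eps D_t+H)(ue_\pm)=\delta\big((1\pm1)D_1u+\delta Yu\big)e_\pm+\delta\big((rz_2\mp\p_2)u+\delta mu\big)e_\mp.
\end{equation}

\textbf{3.} The Gaussian satisfies $\p_2g=-rz_2g$ and $\p_tg=-\frac{\dot r}{4r}(2rz_2^2-1)g$. Hence, for any $p(t,z)$,
\[
(rz_2+\p_2)(gp)=g\,\p_2p,\qquad(rz_2-\p_2)(gp)=g\,Qp,\qquad Y(gp)=g\,Xp.
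\]
The lemma follows by applying \eqref{eq:pm} to $g\alpha e_-$ and to $g\beta e_+$, and adding.
\end{proof}

\section{Edge states along curved interfaces}\label{sec:proof}

\subsection{The corrector}
Since $\kappa(y)=0$ and $\nabla\kappa(y)=r\nu$, the limit of $m$ as $\delta\to0$ is the polynomial
\[
q(t,z)=\frac12\,(z_1\tau+z_2\nu)\cdot\nabla^2\kappa(y)\,(z_1\tau+z_2\nu)-\frac{\dot\te}{2}.
\]
We look for an approximate solution $W[f+\delta A,\delta B]$. By Lemma \ref{lem:frame}, the terms of order $\delta^2$ in the equation cancel if
\begin{equation}\label{eq:system}
QB+Xf=0,\qquad \p_2A+2D_1B+qf=0.
\end{equation}
Since $f$ depends only on $z_1$, \eqref{eq:X} gives
\[
Xf=-i\dot\te\,z_2\,(f'+rz_1f)+\frac{i\dot r}{4r}\,(2rz_2^2-1)f.
\]
As a function of $z_2$, this is a combination of $Q1=2rz_2$ and $Qz_2=2rz_2^2-1$. Therefore \eqref{eq:system} is solved by
\begin{equation}\label{eq:AB}
\boxed{\ B=\frac{i\dot\te}{2r}\,(f'+rz_1f)-\frac{i\dot r}{4r}\,z_2f,\qquad
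A=-\int_0^{z_2}(2D_1B+qf)(t,z_1,s)\,ds.\ }
\end{equation}

\subsection{Uniform bounds}
Let $\PP$ be the space of finite sums of terms
\[
c(t)\,h(z_1)\,z_2^k,\qquad c\in C_b^\infty(\R),\quad h\in\SSS(\R),\quad k\in\N.
\]

\begin{lemm}\label{lem:bounds}
The functions $f$, $A$, $B$, $XA$, $XB$ belong to $\PP$. For every $p\in\PP$, the norm $\|\lr{z}^3gp\|_{L^2_z}$ is bounded uniformly in $t$. Moreover,
\begin{equation}\label{eq:taylor}
|m|\leq C\lr{z}^2,\qquad|m-q|\leq C\delta|z|^3.
\end{equation}
\end{lemm}

\begin{proof}
Consider the algebra of functions of $t$ generated by the constants, $1/r_t$ and the derivatives $\p^\gamma\kappa(y_t)$. Its elements are bounded, by \eqref{eq:trans} and $\kappa\in C_b^\infty$. It contains the components of $\nu$, $\tau$ and $\dot y$, as well as $r=\nu\cdot\nabla\kappa(y)$. It is stable under $d/dt$, because
\[
\frac{d}{dt}\,\p^\gamma\kappa(y)=\dot y\cdot\nabla\p^\gamma\kappa(y),\qquad
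\frac{d}{dt}\,\frac1r=-\frac{\nu\cdot\nabla^2\kappa(y)\,\dot y}{r^2}.
\]
So it lies in $C_b^\infty(\R)$, and it contains $\dot r$ and $\dot\te=\dot\tau\cdot\nu$. Thus all time-dependent coefficients in $q$, $X$ and \eqref{eq:AB} are in $C_b^\infty(\R)$, which proves the first claim. The second holds because $r$ is bounded above and away from $0$. Finally, \eqref{eq:taylor} is Taylor's formula for $\kappa$ at $y$, with remainders of order two and three.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
\textbf{1.} Let $v=W[f+\delta A,\delta B]=\Phi+\delta W[A,B]$. Lemma \ref{lem:frame} and \eqref{eq:system} give the exact identity
\begin{equation}\label{eq:residual}
(\eps D_t+H)v=\delta^3\,W\Big[\,XA+mB,\ \ XB+mA+\frac{m-q}{\delta}\,f\,\Big].
\end{equation}
By \eqref{eq:norm} and Lemma \ref{lem:bounds}, for all $t$ and all $\eps\in(0,1]$,
\begin{equation}\label{eq:est}
\|v_t-\Phi_t\|_{L^2}\leq C\delta,\qquad\|(\eps D_t+H)v_t\|_{L^2}\leq C\delta^3.
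\end{equation}

\textbf{2.} The operator $H$ is self-adjoint on $H^1(\R^2,\C^2)$, as a bounded symmetric perturbation of the free Dirac operator, and $\psi_t=e^{-itH/\eps}\psi_0$. The map $t\mapsto v_t$ is smooth with values in $\SSS(\R^2,\C^2)$, so
\[
\frac{d}{dt}\,e^{itH/\eps}(v_t-\psi_t)=\frac{i}{\eps}\,e^{itH/\eps}(\eps D_t+H)v_t.
\]
Integrating and using unitarity, we obtain
\begin{equation}\label{eq:duhamel}
\|v_t-\psi_t\|_{L^2}\leq\|v_0-\psi_0\|_{L^2}+\frac1{\delta^2}\int_0^t\|(\eps D_s+H)v_s\|_{L^2}\,ds.
\end{equation}
Since $\psi_0=\Phi_0$, \eqref{eq:est} bounds the right-hand side by $C\delta(1+t)$. With the first estimate in \eqref{eq:est}, we conclude that $\|\psi_t-\Phi_t\|_{L^2}\leq C\delta(2+t)$. \qed

\begin{rem}
The formulas \eqref{eq:AB} involve two derivatives of $\kappa$ and of $f$, and \eqref{eq:residual} involves one more. Hence the constant in Theorem \ref{thm:main} can be taken of the form
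\[
C_\kappa\sum_{j=0}^3\big\|\lr{s}^4f^{(j)}(s)\big\|_{L^2(\R)},
\]
where $C_\kappa$ depends only on the infimum in \eqref{eq:trans} and on $\|\p^\gamma\kappa\|_{L^\infty}$ for $1\leq|\gamma|\leq3$.
\end{rem}

\begin{rem}
In the setting of \cite[Lemma 4.1]{BB+}, we have $r=1$, $f=e^{-z_1^2/2}$ and $q=\dot\te(z_1^2-1)/2$. Then \eqref{eq:AB} reduces to $B=0$ and $A=\dot\te(1-z_1^2)z_2f/2$, in agreement with the corrector $b_1$ computed there.
\end{rem}

\section{Higher-order correctors}\label{sec:higher}

The inverse of the transport operator is also used in \cite[Theorem 3]{BB+}, to build solutions of arbitrary accuracy on bounded time intervals. Division of polynomials is enough for this as well. Define $\PP'$ like $\PP$, but allow any $c\in C^\infty(\R)$.

\begin{theo}\label{thm:higher}
Let $\kappa$ and $f$ be as in Theorem \ref{thm:main}. There are $\alpha_j,\beta_j\in\PP'$, $j\geq1$, independent of $\eps$, with the following property. For every $n\in\N$ and $T>0$, the equation $(\eps D_t+H)\psi_t=0$ has a solution such that
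\[
\psi=\Phi+\sum_{j=1}^n\eps^{j/2}\,W[\alpha_j,\beta_j]+\Or_{L^2}\big(\eps^{(n+1)/2}\big),
\]
uniformly for $t\in[0,T]$ and $\eps\in(0,1]$.
\end{theo}

\begin{proof}
\textbf{1.} Taylor's formula gives $m=\sum_{k=0}^n\delta^kq_k+\Or(\delta^{n+1}\lr{z}^{n+3})$ for every $n$. Here $q_0=q$, and each $q_k$ is a polynomial in $z$ with coefficients smooth in $t$. Set $\alpha_0=f$ and $\beta_0=0$. In view of Lemma \ref{lem:frame}, we want to solve, for $j\geq0$,
\begin{align}
Q\beta_{j+1}&=-X\alpha_j-\sum_{k=0}^jq_k\beta_{j-k},\label{eq:beta}\\
\p_2\alpha_{j+1}&=-2D_1\beta_{j+1}-X\beta_j-\sum_{k=0}^jq_k\alpha_{j-k}.\label{eq:alpha}
\end{align}
For $j=0$, we take $(\alpha_1,\beta_1)=(A,B)$.

\textbf{2.} Let $j\geq1$, and suppose that the equations of index less than $j$ have been solved in $\PP'$. Since $Qz_2^k=2rz_2^{k+1}-kz_2^{k-1}$, induction on the degree in $z_2$ shows that the right-hand side of \eqref{eq:beta} equals $Qp+b$, where $p,b\in\PP'$ and $b$ is independent of $z_2$.

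Set $h(t,z_1)=i\int_0^tb(s,z_1)\,ds$, so that $h\in\PP'$ and $D_th=b$. The computation that led to \eqref{eq:AB} gives
\[
Xh=D_th-QB_h,\qquad B_h=\frac{i\dot\te}{2r}\,(\p_1h+rz_1h)-\frac{i\dot r}{4r}\,z_2h.
\]
We replace $\alpha_j$ by $\alpha_j+h$. The earlier equations are unaffected, since they involve $\alpha_j$ only through $\p_2\alpha_j$. The right-hand side of \eqref{eq:beta} becomes $Q(p+B_h)$, so we take $\beta_{j+1}=p+B_h$. Integration in $z_2$ then solves \eqref{eq:alpha} in $\PP'$. Each $\alpha_j$ is modified only once, so this defines the whole sequence.

\textbf{3.} Let $v=\sum_{j=0}^{n+1}\delta^jW[\alpha_j,\beta_j]$. By Lemma \ref{lem:frame}, \eqref{eq:norm} and the equations of index $0,\dots,n$, we have $(\eps D_t+H)v=\Or_{L^2}(\delta^{n+3})$ on $[0,T]$. Let $\psi$ be the solution with $\psi_0=v_0$. Then \eqref{eq:duhamel} gives $\psi=v+\Or_{L^2}(\delta^{n+1})$ on $[0,T]$. The last term of $v$ is also $\Or_{L^2}(\delta^{n+1})$, and the theorem follows.
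\end{proof}

\end{document}
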